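\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQbar}{\overline{\mathbb{Q}}}
\newcommand{\Gbar}{\overline{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PSL}{\operatorname{PSL}}

\begin{document}

\title{Angle Ranks in Composite Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
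We remove the primality hypothesis from the generalized Tankeev theorem of Dupuy, Kedlaya and Zureick-Brown, which restricts the angle rank of an absolutely simple abelian variety over a finite field. We determine all angle ranks in every prime power dimension. We also show that the number of angle ranks in dimension $g$ is $\exp((\log g)^{\log 2+o(1)})$ for almost all $g$, and is $g/(\log g)^{1+o(1)}$ on average.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix an absolutely simple abelian variety $A$ of dimension $g$ over a finite field $\FF_q$ of characteristic $p$. We always assume that $A$ is not supersingular, which excludes only some elliptic curves. The Frobenius eigenvalues of $A$ then fall into pairs $\{\alpha,\overline{\alpha}\}$, and these pairs are permuted transitively by the Galois group $G$ of the characteristic polynomial.

\begin{definition}
The \emph{angle rank} $\delta$ of $A$ is the rank of the multiplicative group generated by the ratios $\alpha/\overline{\alpha}$.
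\end{definition}

Thus $1\leq\delta\leq g$, and $\delta+1$ is the dimension of the Frobenius torus, whose invariants are the Tate classes on the powers of $A$. We ask which integers occur as angle ranks.

Tankeev \cite{Tankeev} proved that $\delta\in\{1,g-1,g\}$ when $g$ is prime. Dupuy, Kedlaya and Zureick-Brown extended this using the \emph{code} of $A$, the subgroup $C\subset G$ that preserves every pair $\{\alpha,\overline\alpha\}$. Each pair defines a character $C\to\{\pm1\}$. Let $m$ be the number of distinct characters so obtained; in their language, $m$ counts the \emph{level sets}. It divides $g$, and by \cite[Theorem 1.6]{DKZB}, if $n=g/m$ is prime then $\delta/m\in\{1,n-1,n\}$. Arango-Pi\~neros, Frengley and Vemulapalli \cite{APFV} refined the prime case by excluding values from the list under hypotheses on the slopes and endomorphisms. The parallel question for ranks of CM types was studied by Ribet \cite{Ribet} and Dodson \cite{Dodson84,Dodson87}.

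Our main theorem allows $n$ to be arbitrary. For a prime $\ell$ or a set of primes $\pi$, write $n_\ell$ or $n_\pi$ for the corresponding part of $n$. For positive integers $a,b$ put
\[
\Sigma(a,b)=\Bigl\{\sum_{\substack{d\mid b\\ d\text{ squarefree}}}c_d\,\varphi(d)\;:\;c_d\in\ZZ,\quad 0\leq c_d\leq a\prod_{\ell\mid d}\frac{b_\ell-1}{\ell-1}\Bigr\}.
\]
For squarefree $b$, this is the set of degrees of the divisors of $(T^b-1)^a$ in $\QQ[T]$. Let $\cD(n)$ be the set of dimensions of those subspaces of $\QQ^n$ that are stable under some group of signed permutation matrices acting transitively on the coordinate axes.

\begin{definition}\label{def:adm}
Let $b$ be a divisor of $n$ with $\gcd(b,n/b)=1$, and let $\pi$ be its set of prime factors. We call $b$ \emph{admissible} for $n$ if the following hold.
\begin{enumerate}
\item[(i)] We have $\gcd(b,\ell^i-1)=1$ for every prime power $\ell^i>1$ dividing $b$.
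\item[(ii)] If a nonabelian finite simple group has a subgroup of index $s$, where $s\mid n$ and $\gcd(s,b)>1$, then it is isomorphic to $A_s$ or has a nilpotent Hall $\pi$-subgroup.
\end{enumerate}
\end{definition}

Every $n_\ell$ is admissible, by Sylow's theorem. For almost all $n$, so is the part of $n$ composed of all the primes exceeding $(\log\log n)^2$ (Proposition~\ref{prop:typical}). Following Thompson \cite{Thompson}, we call a product of primes $\ell_1\leq\dots\leq\ell_r$ \emph{weakly $\varphi$-practical} if $\ell_i\leq 2+\ell_1\cdots\ell_{i-1}$ for all $i$. The first such numbers are $1,2,3,4,6,8,9,12,15$.

\begin{theorem}[Tankeev without primality]\label{thm:main}
Let $n$ be a positive integer and $p$ a prime.
\begin{enumerate}
\item[(a)] As $A$ ranges over the varieties in characteristic $p$ with $g/m=n$, the values of $\delta/m$ are exactly the nonzero elements of $\cD(n)$.
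\item[(b)] For every admissible divisor $b$ of $n$, we have $\Sigma(1,n)\subset\cD(n)\subset\Sigma(n/b,b)$.
\item[(c)] Both inclusions are equalities if $n/b$ is weakly $\varphi$-practical.
\item[(d)] We have $\cD(n)=\{0,1,\dots,n\}$ if and only if $n$ is weakly $\varphi$-practical.
\end{enumerate}
\end{theorem}

Taking $n=b$ prime recovers the theorem of \cite{DKZB}. If $n=2\ell$, the values of $\delta/m$ are exactly $1,2,\ell-1,\ell,\ell+1,2\ell-2,2\ell-1,2\ell$. For $\gg x/\log\log\log x$ integers $n\leq x$, they are exactly the degrees of the nonconstant divisors of $T^n-1$ (Corollary~\ref{cor:cyclic}).

The varieties built for part (a) have large $m$. When the dimension itself is fixed, the Honda--Tate theorem limits the denominators of the slopes, and existence is more delicate. We settle it for prime powers.

\begin{theorem}[Prime power dimension]\label{thm:pp}
Let $g>2$ be a power of a prime $\ell$. An integer $\delta$ with $1\leq\delta\leq g$ is the angle rank of an absolutely simple $g$-dimensional abelian variety over some finite field if and only if $\delta\equiv0$ or $1\pmod{\ell-1}$.
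\end{theorem}

Finally we count. Let $N(g)$ be the number of angle ranks that occur in dimension $g$.

\begin{theorem}[Number of angle ranks]\label{thm:count}
The following estimates hold.
\begin{enumerate}
\item[(a)] As $g\to\infty$ in a set of density one, $N(g)=\exp\bigl((\log g)^{\log2+o(1)}\bigr)$.
\item[(b)] As $x\to\infty$, $\sum_{g\leq x}N(g)=x^2/(\log x)^{1+o(1)}$.
\end{enumerate}
Both remain true if one allows only ordinary varieties in a fixed characteristic.
\end{theorem}

In particular, a typical dimension $g$ admits only $g^{o(1)}$ angle ranks. The same counts hold for Mumford--Tate groups of simple CM abelian varieties (Remark~\ref{rem:CM}).

\begin{remark}
We do not obtain a closed formula for $\cD(n)$ for every $n$. This set can be larger than $\Sigma(1,n)$: the action of $S_7$ on triples gives $21\in\cD(35)$, and the nonabelian group of order $55$ gives $20\in\cD(55)$. Nor do we list the angle ranks in a fixed dimension that is not a prime power.
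\end{remark}

The upper bound in Theorem~\ref{thm:main} replaces the element of prime order in Tankeev's argument by a solvable subgroup whose orbits have size $b$. Transitive solvable subgroups play a similar role in work of Dobson \cite{Dobson} and Dobson--Spiga \cite{DS} on Cayley graphs. The classification of finite simple groups enters only in Lemma~\ref{lem:sparse}, and is not needed for Theorems~\ref{thm:main} and~\ref{thm:pp}.

\section{Background and notation}

\subsection{The slope vector}

Fix a $p$-adic valuation $v$ on $\QQbar$, with decomposition group $D\subset\Gal(\QQbar/\QQ)$. Let $K$ be a CM field of degree $2d$ and put $\Omega=\Hom(K,\QQbar)$. Call $w\colon\Omega\to\QQ$ \emph{odd} if $w(\overline\iota)=-w(\iota)$. The odd functions form a copy of $\QQ^d$, on which the Galois group acts through the group $S_d^\pm$ of signed permutation matrices. We write $V(w)$ for the span of the translates of $w$.

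If $K=\QQ(\alpha)$ for an eigenvalue $\alpha$ of $A$, then $d\mid g$. The \emph{slope vector} of $A$ is the odd function $w(\iota)=v(\iota(\alpha/\overline\alpha))/v(q)$. Kronecker's theorem gives
\begin{equation}\label{eq:rank}
\delta=\dim V(w);
\end{equation}
see \cite[Proposition 3.1]{DKZB}. The following converse is standard; compare \cite{LO,APFV}.

\begin{lemma}\label{lem:HT}
Let $w\colon\Omega\to[-1,1]\cap\QQ$ be odd and $D$-invariant, and suppose that $V(w)$ separates the points of $\Omega$. Let $e$ be the least common denominator of the \emph{invariants} $|O|(1+w(O))/2$, where $O$ runs over the $D$-orbits in $\Omega$. Then $w$ is the slope vector of an absolutely simple abelian variety of dimension $ed$ in characteristic $p$, with $\QQ(\alpha)=K$.
\end{lemma}

\begin{proof}
The orbits $O$ correspond to the primes $\mathfrak p\mid p$ of $K$, and $|O|$ is the local degree. For sufficiently divisible $j$, the ideal $\prod\mathfrak p^{\,j\operatorname{ord}_{\mathfrak p}(p)(1+w(\mathfrak p))/2}$ has a generator $\kappa$. Then $\alpha=p^j\kappa/\overline\kappa$ is a Weil $p^{2j}$-number with slope vector $w$. By the separation hypothesis, every positive power of $\alpha$ generates $K$. By the Honda--Tate theorem \cite{Tate}, each such power corresponds to a simple variety of dimension $ed$. The variety attached to $\alpha$ is therefore absolutely simple.
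\end{proof}

\subsection{Fields with large Galois group}

\begin{lemma}\label{lem:fields}
Let $F$ be a totally real field, $M\supset F$ a finite Galois extension of $\QQ$, and $e\geq2$. There is a totally real extension $F'/F$ of degree $e$, in which the primes above $p$ split completely, such that $\Gal(\QQbar/M)$ induces every permutation of $\Hom(F',\QQbar)$ that preserves each fiber over $\Hom(F,\QQbar)$. For $e=2$ we may instead take $F'$ totally imaginary.
\end{lemma}

\begin{proof}
For each cycle type in $S_e$, choose a different rational prime, other than $p$, that splits completely in $M$, and mark one prime of $F$ above it. By weak approximation, choose a polynomial of degree $e$ over $F$ with the required behavior above $p$ and $\infty$, whose reduction is separable of the given type at each marked prime, and separable and split at its other conjugates. Let $F'$ be generated by a root. Consider the permutations induced by $\Gal(\QQbar/M)$ that are supported on the fiber over the inclusion of $F$. The Frobenius elements show that they form a subgroup of $S_e$ meeting every conjugacy class, hence all of $S_e$. Conjugation gives the same for every fiber.
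\end{proof}

In particular, direct products and iterated wreath products of symmetric groups are Galois groups of totally real fields in which $p$ splits completely. Likewise $S_n^\pm$ is the Galois group of a CM field of degree $2n$ in which $p$ splits completely.

\subsection{Signed permutation groups}

We call $H\subset S_n^\pm$ \emph{transitive} if it is transitive on the coordinate axes. We may and do assume that $-1\in H$.

\begin{lemma}\label{lem:basic}
Let $W\subset\QQ^n$ be a nonzero subspace stable under a transitive group $H$.
\begin{enumerate}
\item[(a)] If $n\mid n'$, then $\dim W\in\cD(n')$.
\item[(b)] The restrictions to $W$ of the $2n$ forms $\pm x_i$ make up an $H$-orbit of size $2n_0$, where $n_0\mid n$ and $\dim W\in\cD(n_0)$.
\item[(c)] If the diagonal subgroup of $H$ acts on the axes through $m$ distinct characters, then $m\mid n$ and $(\dim W)/m\in\cD(n/m)$.
\item[(d)] Some subspace of $\QQ^n$ of dimension $\dim W$ is stable under a transitive group whose only diagonal elements are $\pm1$.
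\end{enumerate}
\end{lemma}

\begin{proof}
For (a), tensor $W$ with the constants in the regular representation of $\ZZ/(n'/n)\ZZ$. For (b), the restrictions are nonzero by transitivity, so they form $n_0$ pairs. The map from axes to pairs is equivariant, so $n_0\mid n$, and one form from each pair gives an embedding $W\subset\QQ^{n_0}$.

Part (c) is the level set decomposition of \cite[\S3.3]{DKZB}. The space $W$ is the sum of its intersections with the $m$ eigenspaces of the diagonal subgroup. These eigenspaces are permuted transitively, and the stabilizer of each is transitive on its $n/m$ axes.

For (d) we may assume $m>1$. By (c) and induction on $n$, some $W_1\subset\QQ^{n/m}$ of dimension $(\dim W)/m$ is stable under a group $H_1$ of the required kind. Take $W_1\otimes\QQ^m$, with the action of $H_1\times\ZZ/m\ZZ$.
\end{proof}

Together with \eqref{eq:rank}, parts (a) and (c) show that every $A$ satisfies
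\begin{equation}\label{eq:inD}
\delta\in\cD(g)\qquad\text{and}\qquad\delta/m\in\cD(g/m).
\end{equation}

\section{The method of solvable subgroups}

\subsection{Realizing a stable subspace}

We avoid the inverse Galois problem by realizing $H$ over a totally real field, whose degree will be $m$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
By \eqref{eq:inD}, it remains to realize each nonzero $k\in\cD(n)$. Let $n_0$ be the least divisor of $n$ with $k\in\cD(n_0)$, and put $e=n/n_0$. Choose $W\subset\QQ^{n_0}$ of dimension $k$ and a group $H$ as in Lemma~\ref{lem:basic}(d). By Lemma~\ref{lem:basic}(b) and minimality, the forms $\pm x_i$ are distinct on $W$. As a direct summand of a cyclic $\QQ[H]$-module, $W$ is generated by a single vector $u$, which we scale to have coprime integer entries. Fix an even integer $t\geq2\Vert u\Vert_\infty$.

Let $L$ be a Galois CM field with group $S_{n_0}^\pm$ in which $p$ splits completely. It is generated by purely imaginary conjugates $\pm\theta_1,\dots,\pm\theta_{n_0}$, and $L^H$ is totally real because $-1\in H$. By weak approximation, choose a totally real field $F_1$ of degree $t$ in which $p$ is inert. The behavior of $p$ makes $F_1$ linearly disjoint from $L$. Put $F=L^HF_1$. Apply Lemma~\ref{lem:fields}, with $M$ the Galois closure of $LF_1$, to obtain a totally real quadratic extension $F(\sqrt\xi)$. Let $K$ be the CM field $F(\theta_1\sqrt\xi)$.

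The set $\Omega$ has $[F:\QQ]$ fibers over $\Hom(F,\QQbar)$. The fiber $\Omega_1$ over the inclusion is identified with $\{\pm\theta_i\sqrt\xi\}$, and its stabilizer acts on it through $H$. By the choice of $\xi$, for each fiber there is a Galois element acting as complex conjugation on that fiber and trivially on the others. Conversely, an element of the code preserves each fiber and acts on it as $\pm1$, by the choice of $H$. Hence the level sets are the fibers, and $m=[F:\QQ]$.

The group $D$ acts on $\Omega$ through a cyclic group of order $t$, which permutes the fibers freely. View $u$ as an odd function supported on $\Omega_1$, and let $w$ be $2/(et)$ times the sum of its $t$ translates by $D$. Changing the sign on $\Omega_1$ shows that $u\in V(w)$. So $V(w)$ is the direct sum of one copy of $W$ for each fiber; it has dimension $mk$ and separates points. The invariants of $w$ are the numbers $t/2\pm u_i/e$ and possibly $t/2$, with least common denominator $e$. Lemma~\ref{lem:HT} gives a variety with $g=en_0m=nm$ and $\delta=mk$.
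\end{proof}

\subsection{Solvable subgroups with large orbits}

In this subsection and the next, $b$ is admissible for $n$ and prime to $6$, and $\pi$ is its set of prime factors.

\begin{proposition}\label{prop:solv}
Let a finite group $H$ act transitively on a set $X$ whose size $t$ divides $n$. Then $H$ has a solvable $\pi$-subgroup all of whose orbits on $X$ have size divisible by $t_\pi$.
\end{proposition}

\begin{proof}
A solvable $\pi$-subgroup of a quotient of $H$ lifts to such a subgroup of $H$. Indeed, a minimal subgroup mapping onto it has the kernel inside its Frattini subgroup and so is solvable; take a Hall $\pi$-subgroup of that group. We may therefore assume that the action is faithful.

We use induction on $t$, and assume $t>1$. Let $R$ be a minimal normal subgroup of $H$, with orbits of size $s>1$. We claim that there is a nilpotent $\pi$-subgroup $U\subset R$ whose orbits have size divisible by $s_\pi$, and all of whose $H$-conjugates are $R$-conjugates.

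If $s_\pi=1$, take $U=1$. If $R$ has a nilpotent Hall $\pi$-subgroup, take that; conjugacy holds by Wielandt's theorem \cite{Wielandt}. Otherwise $R=T_1\times\dots\times T_r$, where the $T_i$ are isomorphic nonabelian simple groups with no nilpotent Hall $\pi$-subgroup. For $x\in X$, let $x_i$ be its image in $X/(T_1\cdots T_i)$, and let $s_i=|T_ix_{i-1}|$. Then $s=s_1\cdots s_r$. By condition (ii), the $T_i$ are isomorphic to some $A_d$ with $d_\pi>1$, and each $s_i$ is equal to $d$ or prime to $b$. As $b$ is prime to $6$, we have $d\neq6$. So $A_d$ has automorphism group $S_d$, and its only transitive action of degree $d$ is the natural one.

Let $U_i\subset T_i$ be a product of elementary abelian groups, of total order $d_\pi$, acting freely on $\{1,\dots,d\}$. Such subgroups form one conjugacy class in $S_d$. They also form one class under $A_d$, because the normalizer of $U_i$ contains an odd permutation: exchange two orbits if $d>d_\pi$, and multiply one coordinate of $U_i$ by a primitive root if $d=d_\pi$. Thus $U=U_1\times\dots\times U_r$ has the conjugacy property. Moreover $|Ux|=\prod_i|U_{x_i}x_{i-1}|$, where $U_{x_i}$ is the stabilizer of $x_i$. Since $U_i$ is normal in $U_{x_i}$, the $i$th factor is divisible by $|U_ix_{i-1}|$, which equals $d_\pi$ when $s_i=d$. This proves the claim.

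By the Frattini argument, the normalizer of $U$ in $H$ is transitive on $X/R$. By induction it has a solvable $\pi$-subgroup $S_1$ whose orbits on $X/R$ have size divisible by $(t/s)_\pi$. Then $US_1$ is a solvable $\pi$-group. Each of its orbits on $X$ maps onto an $S_1$-orbit in $X/R$, with fibers of equal size that are unions of $U$-orbits. The result follows.
\end{proof}

\subsection{Rational subrepresentations}

We record three rules, in which $\ell\nmid b'$ is prime, $k\geq1$, and $c\,\Sigma$ denotes a dilate of $\Sigma$:
\begin{align}
\Sigma(a+a',b')&=\Sigma(a,b')+\Sigma(a',b'),\label{eq:S1}\\
\Sigma(a,\ell^kb')&=\Sigma(a,\ell^{k-1}b')+(\ell-1)\Sigma(a\ell^{k-1},b'),\label{eq:S2}\\
\Sigma(a,\ell^kb')&\subset\Sigma(a\ell^k,b'),\quad\text{with equality if }\ell\leq a+2.\label{eq:S3}
\end{align}
The first two are immediate. For the third, combine the terms indexed by $d$ and $\ell d$ into $(c_d+(\ell-1)c_{\ell d})\varphi(d)$. The new coefficient skips no value once $c_d$ is allowed to reach $\ell-2$.

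\begin{proposition}\label{prop:char}
Let a solvable $\pi$-group $S$ act transitively on a set $X$ of size $b$. Then every $\QQ[S]$-submodule of $\QQ^X$ has dimension in $\Sigma(1,b)$.
\end{proposition}

\begin{proof}
First, a point stabilizer is subnormal in $S$. To see this, let $J\subset J_1$ be consecutive terms in a maximal chain of subgroups joining it to $S$. The action of $J_1$ on $J_1/J$ is primitive and solvable, so its image is $\FF_\ell^j\rtimes Q$ with $Q\subset\GL_j(\FF_\ell)$ irreducible and $\ell^j\mid b$. By condition (i), $Q$ is an $\ell$-group. Hence $Q=1$, and $J$ is normal in $J_1$.

For $\ell\in\pi$, let $\Lambda_\ell\subset\Gal(\QQ(\mu_{|S|})/\QQ)$ be the cyclic subgroup of order $\ell-1$ that fixes the roots of unity of order prime to $\ell$. For $\rho\subset\pi$ put $\Lambda_\rho=\prod_{\ell\in\rho}\Lambda_\ell$. By (i), its order is prime to $|S|$. We will use the following observation.
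\begin{quote}
$(*)$ If $\sigma\in\Lambda_\pi$ fixes an irreducible character $\chi$ of $S$, then it fixes each irreducible constituent of the restriction of $\chi$ to a subnormal subgroup.
\end{quote}
It suffices to check this for a normal subgroup of prime index $\ell$. The constituents then form an orbit of a cyclic group of order $\ell$, which commutes with $\sigma$. So $\sigma$ acts on them with order dividing $\ell$, hence trivially.

Write $\Sigma_\rho(t)=\Sigma(t/t_\rho,t_\rho)$, and write $\psi\leq\psi'$ when $\psi'-\psi$ is a character or zero. We prove the following statement by induction on $t$. \emph{Let $J\subset S$ be subnormal of index $t$, let $\theta$ be an irreducible character of $J$, and let $0\leq\psi\leq\theta^S$. If $\Lambda_\rho$ fixes $\theta$ and $\psi$, then $\psi(1)/\theta(1)\in\Sigma_\rho(t)$.} The proposition is the case where $J$ is a point stabilizer, $\theta=1$ and $\rho=\pi$.

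The case $t=1$ is clear. Otherwise choose a subnormal $J_1$ in which $J$ is normal of prime index $\ell$. If $\theta^{J_1}$ is irreducible, induction gives $\psi(1)/\theta(1)\in\ell\,\Sigma_\rho(t/\ell)$. This set lies in $\Sigma_\rho(t)$ by \eqref{eq:S1}--\eqref{eq:S3}.

If not, then $\theta^{J_1}$ is the sum of the $\ell$ distinct extensions of $\theta$. They form a torsor under the characters $\lambda$ of $J_1/J$, on which $\Lambda_\rho$ acts by affine maps. As $\ell\nmid|\Lambda_\rho|$, some extension $\hat\theta$ is fixed, and $\theta^S=\sum_\lambda(\hat\theta\lambda)^S$. Note that a fixed subcharacter of a sum of fixed characters is a sum of fixed subcharacters of the summands, as one sees by taking minima of multiplicities. If $\ell\notin\rho$, every $\hat\theta\lambda$ is fixed, and we conclude by induction and \eqref{eq:S1}.

Suppose that $\ell\in\rho$. Put $\rho'=\rho\setminus\{\ell\}$, choose $\lambda\neq1$, and let $\eta=(\hat\theta\lambda)^S$. Then $\psi=\psi_0+\psi_1$, where $\Lambda_\rho$ fixes both terms and
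\[
0\leq\psi_0\leq\hat\theta^S,\qquad0\leq\psi_1\leq\sum_{\sigma\in\Lambda_\ell}\eta^\sigma.
\]
The stabilizer of $\hat\theta\lambda$ in $\Lambda_\rho$ is $\Lambda_{\rho'}$. By $(*)$, the stabilizer of any constituent $\chi$ of $\eta$ lies in $\Lambda_{\rho'}$. So the $\Lambda_\rho$-orbit of $\chi$ consists of $\ell-1$ orbits of $\Lambda_{\rho'}$, permuted simply transitively by $\Lambda_\ell$. If these occur in $\eta$ with multiplicities $\nu_1,\dots,\nu_{\ell-1}$, then the multiplicity of $\chi$ in $\psi_1$ is at most $\sum\nu_i$. Write it as $\sum\nu_i'$ with $0\leq\nu_i'\leq\nu_i$. Doing this for every orbit defines a $\Lambda_{\rho'}$-fixed $\psi_2\leq\eta$ with $\psi_1=\sum_{\sigma\in\Lambda_\ell}\psi_2^\sigma$. By induction and \eqref{eq:S2},
\[
\frac{\psi(1)}{\theta(1)}=\frac{\psi_0(1)+(\ell-1)\psi_2(1)}{\theta(1)}\in\Sigma_\rho(t/\ell)+(\ell-1)\Sigma_{\rho'}(t/\ell)=\Sigma_\rho(t).\qedhere
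\]
\end{proof}

\subsection{Tankeev's theorem without primality}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)--(d)]
Let $E$ be the product of elementary abelian groups of total order $n$. For squarefree $d\mid n$, it has $\prod_{\ell\mid d}(n_\ell-1)$ characters of order $d$, in Galois orbits of size $\varphi(d)$. So $\Sigma(1,n)$ is the set of dimensions of the ideals of $\QQ[E]$, and lies in $\cD(n)$.

For the second inclusion put $a=n/b$. Admissibility passes from $b$ to $b/b_\ell$. By \eqref{eq:S3}, this replacement does not change $\Sigma(n/b,b)$ if $\ell\leq a+2$. We may thus assume that every prime factor of $b$ exceeds $a+2$, so that $b$ is prime to $6$. Let $W\subset\QQ^n$ be stable under a transitive group $H$, and let $S\subset H$ be given by Proposition~\ref{prop:solv}. An orbit of $S$ on the axes has size $bc$, where $c\leq a$ has all its prime factors in $\pi$. Hence $c=1$. As $S$ has odd order, the stabilizer of an axis acts trivially on that axis. So $\QQ^n$ is a sum of $a$ transitive permutation modules of degree $b$, and $W$ has a filtration whose $a$ quotients embed in these summands. Proposition~\ref{prop:char} and \eqref{eq:S1} give $\dim W\in\Sigma(a,b)$. This proves (b).

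If $a$ is weakly $\varphi$-practical, applying \eqref{eq:S3} to its primes in increasing order gives $\Sigma(1,n)=\Sigma(a,b)$. This proves (c) and, with $b=1$, one direction of (d).

If $n$ is not weakly $\varphi$-practical, write $n=aa'$, where $a'>1$ has all its prime factors greater than $a+2$. Suppose that $\dim W=a+1$. An element of $\GL(W)$ of prime order $\ell$ has $\ell\leq a+2$, so the image of $H$ in $\GL(W)$ has order prime to $a'$. The integer $n_0$ of Lemma~\ref{lem:basic}(b) then divides $a$, contradicting $\dim W\leq n_0$.
\end{proof}

\section{Angle ranks in a fixed dimension}

\subsection{Prime powers}

A \emph{datum} on a finite set $X$ consists of a transitive permutation group $\Gbar$ on $X$ that is the Galois group of a totally real field, an element $\gamma\in\Gbar$, a sign $\epsilon$, and a function $w\colon X\to[-1,1]\cap\QQ$, subject to
\[
w\circ\gamma=\epsilon w\qquad\text{and}\qquad n_x\,\frac{1+w(x)}2\in\ZZ\quad(x\in X).
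\]
Here $n_x$ is the size of the orbit of $(1,x)\in\{\pm1\}\times X$ under $(\epsilon,\gamma)$. The \emph{rank} of the datum is the dimension of the $\QQ[\Gbar]$-module $V(w)$ generated by $w$.

\begin{proposition}\label{prop:data}
Let $\ell$ be prime and let $\ell^{k-1}<\delta<\ell^k$, with $\delta\equiv0$ or $1\pmod{\ell-1}$. There is a datum of rank $\delta$ on $X=\FF_\ell^k$. For $\ell=2$ it can be chosen with all $n_x=2$ and with values in $\{0,\pm1\}$.
\end{proposition}

We first prepare some functions for odd $\ell$. Write $[\,\cdot\,]$ for the indicator of a condition. Let $\chi$ be the quadratic character of $\FF_\ell$ and $s$ a primitive root. On the plane with coordinates $(x,z)$, put $\lambda_t=[x=tz]$, and for $0\leq r\leq\ell$ define
\[
f_r=\sum_{t=1}^{r/2}(\lambda_t-\lambda_{-t})\ \ (r\text{ even}),\qquad
f_r=f_{r-1}+\chi(x)\ \ (r<\ell\text{ odd}),\qquad
f_\ell=\chi(x)[z=0].
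\]
Each $f_r$ vanishes on $x=0$. Its Fourier support consists of $r(\ell-1)$ characters, all nontrivial in $x$. Given $0\leq j\leq\ell+\dots+\ell^h$, write $j=\sum_{i=1}^hr_i\ell^{i-1}$ with $0\leq r_i\leq\ell$, and put
\begin{equation}\label{eq:stack}
F_j(x_1,\dots,x_h,z)=\sum_{i=1}^h[x_1=\dots=x_{i-1}=0]\,f_{r_i}(x_i,z).
\end{equation}
At any point at most one term is nonzero. The Fourier support of the $i$th term consists of $\ell^{i-1}r_i(\ell-1)$ characters, which are nontrivial in $x_i$ and trivial in $x_{i+1},\dots,x_h$. Hence the translates of $F_j$ span a space of dimension $j(\ell-1)$. This space is stable under dilations, because $F_j$ has rational values.

We also use that split embedding problems with abelian kernel are properly solvable over $\QQ$ \cite[\S16.4]{FJ}. If the given field is totally real and the kernel has odd order, the solution is totally real. This realizes the groups in Cases 2 and 3 below, and Lemma~\ref{lem:fields} realizes the others.

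\begin{proof}[Proof of Proposition~\ref{prop:data}]
\emph{Case 1: $\ell=2$.} Let $\Gbar$ be the iterated wreath product, consisting of the maps $x_i\mapsto x_i+h_i(x_1,\dots,x_{i-1})$. Then $\QQ^X$ is the sum of the constants and the spaces
\[
M_i=\{f(x_1,\dots,x_{i-1})(-1)^{x_i}\}\qquad(1\leq i\leq k).
\]
These summands are irreducible and pairwise nonisomorphic, and $\dim M_i=2^{i-1}$. Write $\delta=c+\sum_{i\in I}2^{i-1}+2^{k-1}$, with $c\in\{0,1\}$ and $I\subset\{2,\dots,k-1\}$. For $i\in I$, let $Z_i$ be the set where $x_1=\dots=x_{i-2}=0$ and $x_{i-1}=1$. These sets are disjoint, omit the origin, and depend only on $x_1,\dots,x_{k-2}$. Let $f$ equal $(-1)^{x_i}$ on $Z_i$ and $(-1)^{x_k}$ elsewhere. Let $\gamma$ add $1$ to $x_k$ on $\bigcup Z_i$ and to $x_{k-1}$ elsewhere. It is an involution without fixed points that preserves $f$. Take $\epsilon=1$, with $w=f$ if $c=0$ and $w=(1+f)/2$ if $c=1$.

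\emph{Case 2: $\ell$ is odd and $\delta=j(\ell-1)$.} Take $\epsilon=-1$, so that every $n_x$ is even. If $\delta=\ell^k-1$, use the full symmetric group, with $\gamma=(1\,2)$ and $w=(1,-1,0,\dots,0)$. Otherwise use \eqref{eq:stack} with $h=k-1$, and put
\[
\gamma(x,z)=(sx,-sz),\qquad\Gbar=\FF_\ell^k\rtimes\langle\gamma\rangle,\qquad w=2F_j/(\ell-1).
\]
Then $w\circ\gamma=-w$. We have $|F_j|\leq2$, and $|F_j|\leq1$ if $\ell=3$, so $|w|\leq1$. Where $w\neq0$, some $x_i$ is nonzero and the orbit has size $\ell-1$. This gives the integrality condition.

\emph{Case 3: $\ell\geq5$ and $\delta\equiv1$.} Here $k\geq2$, and we can write
\[
\delta=1+(\ell-1)(r+1+\ell j),\qquad0\leq r\leq\ell-1,\quad0\leq j\leq\ell+\dots+\ell^{k-2}.
\]
Form $F_j$ with $h=k-2$, after replacing $f_i$, for odd $i$ with $3\leq i<\ell$, by
\[
2\lambda_1-\lambda_2-\lambda_3+\sum_{t=4}^i(-1)^t\lambda_t.
\]
The properties stated after \eqref{eq:stack} persist, and now $-1\leq F_j\leq2$. Use coordinates $(y,x,z)\in\FF_\ell\times\FF_\ell^{k-2}\times\FF_\ell$ on $X$, and put
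\[
u=c\,[y\neq0]+\sum_{t=1}^r[z\neq ty]+c'\,[y\neq0]\,F_j(x/y,z/y),
\]
where $(c,c')=(2-r,1)$ if $r\neq2$ and $(c,c')=(1,-1)$ if $r=2$. Then $0\leq u\leq4$ where $y\neq0$, and $u=r[z\neq0]$ where $y=0$. Take $\epsilon=1$ and $w=2u/(\ell-1)-1$, and let $\gamma$ be multiplication by $s$. The integrality condition holds because $u(0)=0$ and all other orbits have size $\ell-1$. For the same reason, the sum of the values of $w$ is an odd integer, hence nonzero.

Let $P$ be the abelian group of maps $(y,x,z)\mapsto(y,x+\phi(y),z)$, with $\phi$ arbitrary. Put $\Gbar=P\rtimes(\FF_\ell^2\rtimes\langle\gamma\rangle)$, where $\FF_\ell^2$ translates $(y,z)$. Averaging over $P$ removes the term involving $F_j$, so $V(w)$ is the direct sum of the modules generated by that term and by the rest. The rest has nonzero mean and involves $r+1$ directions of the $(y,z)$-plane, so it contributes $1+(r+1)(\ell-1)$. Since $P$ moves the $\ell$ slices $y=\text{const}$ independently, the term involving $F_j$ generates the span of the translates of $F_j$ on each slice separately. It contributes $\ell j(\ell-1)$, and the rank is $\delta$.

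\emph{Case 4: $\ell=3$ and $\delta$ is odd.} Again $k\geq2$. Take $\Gbar=S_3^k$ and $\epsilon=1$, and let $\gamma$ negate $x_1$ and $x_2$. Call $w\colon X\to\{0,\pm1\}$ \emph{good} if it is $\gamma$-invariant and nonzero wherever $x_1=x_2=0$. A good function defines a datum. Its sum is odd, so $V(w)$ contains the constants. With $\mu_i=[x_i=0]$, the function $1-2\mu_i$ is good of rank $3$.

We show by induction on $k$ that every odd $\delta\leq3^k$ is the rank of a good $w$, with $V(w)$ containing some $1-2\mu_i$ if $\delta>1$. For $k=2$, the ranks $1,3,5,7,9$ are given by
\[
1,\qquad1-2\mu_1,\qquad1-\mu_1-\mu_2,\qquad-1+2\mu_1+(1-3\mu_1)\mu_2,\qquad1-2\mu_1\mu_2.
\]
The first three serve for every $k$. Let $w',w''$ be good functions of $k-1$ variables, of ranks $\delta',\delta''$, with $V(w')\subset V(w'')$. Let $w$ equal $w',w'',-w''$ on the three slices $x_k=0,1,2$. Then $w$ is good and
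\[
V(w)=\bigl(V(w')\otimes\mathbf 1\bigr)\oplus\bigl(V(w'')\otimes\mathrm{St}\bigr),
\]
where $\mathrm{St}$ is the standard representation of $S_3$. This space contains $1-2\mu_k$ and has dimension $\delta'+2\delta''$. We may take $\delta'\in\{1,3\}$ with any odd $\delta''\geq3$, or $\delta''=3^{k-1}$ with any odd $\delta'$. These choices give every odd number from $7$ to $3^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pp}]
By \eqref{eq:inD} and Theorem~\ref{thm:main}(b), we have $\delta\in\Sigma(1,g)$, which is the stated congruence.

Conversely, suppose first that $\delta$ divides $g$, and put $e=g/\delta$. Take $K$ with group $S_\delta^\pm$ and $p$ split completely, and let $w=(1,\dots,1,1-2/e)$. This vector is nonzero because $g\neq2$. So $V(w)=\QQ^\delta$, and Lemma~\ref{lem:HT} applies.

Otherwise $\ell^{k-1}<\delta<\ell^k$ for some $k$; put $e=g/\ell^k$. Take a datum from Proposition~\ref{prop:data}, let $F$ be a totally real field with Galois set $X$, and put $K=F(\sqrt{-1})$. Then $\Omega=\{\pm1\}\times X$, and $w$ extends to an odd function on $\Omega$. By the Chebotarev density theorem, choose $p$ and $v$ so that $D$ acts through $\langle(\epsilon,\gamma)\rangle$. Since $\delta>\ell^{k-1}$, Lemma~\ref{lem:basic}(b) shows that $V(w)$ separates points.

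It remains to rescale $w$. If $\ell=2$, the invariants of $w/e$ are $1\pm w(x)/e$, with least common denominator $e$. If $\ell$ is odd, the numbers $n_xw(x)$ are integers congruent to $n_x$ modulo $2$. After dividing $w$ by a power of $\ell$, we may assume that they are not all divisible by $\ell$. The invariants of $w/e$ then again have least common denominator $e$. Apply Lemma~\ref{lem:HT} to $w/e$.
\end{proof}

\subsection{Admissible divisors of typical integers}

Call $d$ \emph{exceptional} if it is the index of a maximal subgroup of a nonabelian finite simple group $T$, where $(T,d)$ is neither $(A_d,d)$ nor $(\PSL_2(r),r+1)$ with $r$ prime. The next lemma is a weak form of estimates of Cameron, Neumann and Teague \cite{CNT}.

\begin{lemma}\label{lem:sparse}
There are $O(x^{2/3})$ exceptional integers $d\leq x$.
\end{lemma}

\begin{proof}
We use the classification, and may ignore finitely many $T$. An intransitive maximal subgroup of $A_k$ gives $d=\binom kj$ with $2\leq j\leq k/2$, and there are $O(x^{1/2}\log x)$ such values. A transitive one has index at least $2^{k/4}$, by counting partitions in the imprimitive case and by Bochert's bound in the primitive case. So then $k\ll\log x$.

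If $T$ is of Lie type, of absolute rank $h$ over $\FF_r$, then $|T|\leq r^{O(h^2)}$, and $d\gg r^h$ by \cite[Table 4]{GMPS}. If $h=1$ and $r$ is prime, then $d\gg r^2$ by Dickson's list of subgroups, since $d\neq r+1$. Thus $O(x^{1/2}\log x)$ groups occur. Those with $h\leq10$ have order $x^{O(1)}$, and each such order has $x^{o(1)}$ divisors.

There remain $O(x^{1/10}\log x)$ groups, including the $A_k$ with $k\ll\log x$. Each has $\log|T|\ll(\log x)^2$. By Rankin's method, the number of divisors of $|T|$ up to $x$ is at most
\[
x^{0.55}\prod_{\ell\,\mid\,|T|}(1-\ell^{-0.55})^{-1}\leq x^{0.55}\exp\bigl(O((\log x)^{0.9})\bigr).
\]
The total is at most $x^{0.65+o(1)}$.
\end{proof}

The \emph{$y$-rough part} of $n$ is its largest divisor with no prime factor up to $y$.

\begin{proposition}\label{prop:typical}
Let $10\leq y\leq x$. For all but $O(xy^{-1/3}+xy^{-1}\log\log x)$ integers $n\leq x$, the $y$-rough part $b$ of $n$ is squarefree and admissible for $n$.
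\end{proposition}

\begin{proof}
Discard the $n$ with an exceptional divisor greater than $y$. By Lemma~\ref{lem:sparse} they number $O(xy^{-1/3})$. Discard also the $n$ divisible by $\ell r$ or $\ell(r+1)$, where $\ell>y$ and $r$ are primes with $r\equiv0$ or $1\pmod\ell$. By the Brun--Titchmarsh inequality, the sum of $1/r$ over such $r\leq x$ is $O(\ell^{-1}\log\log x)$. So these $n$ number $O(xy^{-1}\log\log x)$. For the remaining $n$, the divisor $b$ is squarefree and satisfies (i).

To check (ii), let $J\subset T$ have index $s\mid n$ with $\gcd(s,b)>1$. Let $M\supset J$ be a maximal subgroup, of index $d$. Since $T$ embeds in $S_d$ and its order has a prime factor greater than $y$, we have $d>y$. So $d$ is not exceptional. If $(T,d)=(\PSL_2(r),r+1)$, no prime factor of $b$ divides $r(r-1)$, and the cyclic subgroup of order $(r+1)/2$ contains a Hall $\pi$-subgroup.

Otherwise $T=A_d$ and $M=A_{d-1}$. If $J\neq M$, then $J$ lies in a maximal subgroup of $M$, of index $d'\geq d-1$, and $dd'\mid n$. If $d'\geq d$, then $d'$ is exceptional. If $d'=d-1$, then the exceptional number $\binom d2$ divides $n$. Both are excluded, so $J=M$ and $T=A_s$.
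\end{proof}

\begin{corollary}\label{cor:cyclic}
For $\gg x/\log\log\log x$ integers $n\leq x$, the set $\cD(n)$ consists of the degrees of the divisors of $T^n-1$ in $\QQ[T]$.
\end{corollary}

\begin{proof}
Take $y=(\log\log x)^2$. By the sieve of Eratosthenes, $\gg x/\log y$ integers $n\leq x$ equal their $y$-rough part. Proposition~\ref{prop:typical} excludes $o(x/\log y)$ of them. For the others, apply Theorem~\ref{thm:main}(c) with $b=n$.
\end{proof}

\subsection{Counting angle ranks}

The lower bounds come from the following construction.

\begin{lemma}\label{lem:ord}
Let $X=\prod X_i$ be a product of finite sets, acted on by the product of their symmetric groups. Let $u\colon X\to\ZZ$ have sum zero, and let $e\geq2\Vert u\Vert_\infty+3$. In every characteristic there is an ordinary absolutely simple abelian variety of dimension $e|X|$ and angle rank $(e-1)|X|+1+\dim V(u)$.
\end{lemma}

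\begin{proof}
By Lemma~\ref{lem:fields}, choose a totally real field $F$ with Galois set $X$ in which $p$ splits completely, and then an extension $F'$ of degree $e$. Let $K$ be the compositum of $F'$ with an imaginary quadratic field in which $p$ splits. Odd functions on $\Omega$ are identified with functions on $\Hom(F',\QQbar)$. Put $c=\Vert u\Vert_\infty+1$. Let $w$ equal $1$ at $c+u(x)$ points of the fiber over $x\in X$, and $-1$ at the others.

Since $w$ is nonconstant on each fiber, $V(w)$ contains all functions whose fiber sums vanish. The fiber sums of $w$ form the function $2u+2c-e$. As $2c\neq e$, this generates the direct sum of $V(u)$ and the constants. So $V(w)$ has the stated dimension and separates points. All invariants are $0$ or $1$, and Lemma~\ref{lem:HT} applies.
\end{proof}

For squarefree $n$, let $X_n=\prod_{r\mid n}\{1,\dots,r\}$, the product being over primes. For $d\mid n$, the function
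\[
u_d=\prod_{r\mid d}\bigl([x_r=1]-[x_r=2]\bigr)
\]
generates an absolutely irreducible module of dimension $\varphi(d)$. These modules are pairwise nonisomorphic, and $u_d$ has sum zero if $d>1$. Below, $\tau$ is the divisor function.

\begin{proof}[Proof of Theorem~\ref{thm:count}(a)]
Put $y=(\log x)^3$, and write $g=ab$ with $b$ the $y$-rough part. Let $\Delta(g)$ be the largest number of divisors of $g$ whose logarithms lie in a half-open interval of length $1$. For all but $o(x)$ integers $g\leq x$, the divisor $b$ is squarefree and admissible, and
\[
\log a\leq(\log\log x)^2,\qquad\tau(b)=(\log x)^{\log2+o(1)},\qquad\Delta(g)\leq(\log\log x)^3.
\]
The first estimate holds because $\log a$ has mean $O(\log y)$. The second follows from the Hardy--Ramanujan theorem, as $a$ has $O(\log\log y)$ prime factors on average. The third follows from the bound $\sum_{g\leq x}\Delta(g)\ll x(\log\log x)^{11/4}$ of \cite{KT}. For such $g$, \eqref{eq:inD} and Theorem~\ref{thm:main}(b) give $N(g)\leq(a+1)^{\tau(b)}$, which is the upper bound.

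For the lower bound, remove one prime from $b$ to obtain $n$, and put $e=g/n$. Then $e>y\geq2\tau(n)+3$. Apply Lemma~\ref{lem:ord} on $X_n$ to $u=\sum_{d\in I}u_d$, where $I$ is any set of divisors $d>1$ of $n$. Different sums $\sum_{d\in I}\varphi(d)$ give different angle ranks. As $d/2\leq\varphi(d)\leq d$ for all $d\mid n$, at most $2\Delta(g)$ divisors have $\varphi(d)$ in a given interval $[t,2t)$. We can therefore select at least $(\tau(n)-1)/(2\Delta(g))=(\log x)^{\log2+o(1)}$ of the numbers $\varphi(d)$, each at least twice the previous one. Their subset sums are distinct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}(b)]
Again put $y=(\log x)^3$. By a theorem of Saias \cite{Saias}, only $O(x\log y/\log x)$ integers $g\leq x$ have prime factors $\ell_1\leq\ell_2\leq\cdots$ with $\ell_i\leq y\,\ell_1\cdots\ell_{i-1}$ for all $i$. For these, and for the $O(x/\log x)$ exceptions to Proposition~\ref{prop:typical}, use $N(g)\leq x$. Every other $g$ equals $ab$, where $b>1$ has all its prime factors greater than $ay$. This $b$ divides the $y$-rough part, so it is squarefree and admissible. Separating the term $d=b$ in $\Sigma(a,b)$ gives
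\[
N(g)\leq(a+1)\bigl(1+a(b-\varphi(b))\bigr)\leq4a^2b\sum_{\ell\mid b}\frac1\ell\leq\frac{4x\log x}{y}.
\]
Hence $\sum_{g\leq x}N(g)\ll x^2\log\log x/\log x$.

For the lower bound we use two results of Thompson \cite{Thompson}. There are $\asymp z/\log z$ squarefree weakly $\varphi$-practical numbers $n\leq z$, and for each of them every integer in $[0,n]$ is a sum of $\varphi(d)$ over some set of divisors $d$ of $n$. Put
\[
e=5+2\max_{k\leq5y^2}\tau(k)=(\log x)^{o(1)},\qquad z=x/(2ey).
\]
Since $\tau$ has mean $O(\log z)$, there are $\gg z/\log x$ such $n$ with $z\ll n\leq z$ and $\tau(n)\leq y/2$. Fix one of them and a prime $\ell\in(y,2y]$. Let $n_1$ be the shortest initial product of the primes of $n$ that exceeds $2y$. It is weakly $\varphi$-practical, and $n_1\leq2y(2y+2)\leq5y^2$.

On $\{1,\dots,\ell\}$, choose functions $h_d$ for $d\mid n$ with disjoint supports, each a difference of two point indicators. Let $I$ be a set of divisors $d>1$ of $n_1$, and $I'$ a set of divisors of $n$. On $\{1,\dots,\ell\}\times X_n$, the function $u=\sum_{d\in I}u_d+\sum_{d\in I'}h_du_d$ has sum zero and satisfies
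\[
\Vert u\Vert_\infty\leq\tau(n_1)+1,\qquad\dim V(u)=\sum_{d\in I}\varphi(d)+(\ell-1)\sum_{d\in I'}\varphi(d).
\]
For every integer $t\in[0,(\ell-1)n]$, either $t$ or $t-1$ is such a dimension. Lemma~\ref{lem:ord} thus gives $\gg\ell n\gg x/e$ ordinary angle ranks in dimension $g=e\ell n\leq x$.

There are at least $x/(\log x)^{1+o(1)}$ pairs $(\ell,n)$. Put $k=\lceil\log\log x\rceil$. At most $x/k!\ll x/(\log x)^{10}$ integers up to $x$ have $k$ or more prime factors in $(y,2y]$, and each is the product of $O(\log x)$ pairs. Any other integer is the product of fewer than $k$ pairs. So we obtain at least $x/(\log x)^{1+o(1)}$ distinct dimensions $g$, which proves the lower bound.
\end{proof}

\begin{remark}[Mumford--Tate groups]\label{rem:CM}
A simple complex CM abelian variety of dimension $g$ is given, up to isogeny, by a CM field of degree $2g$ and an odd function $w\colon\Omega\to\{\pm1\}$ for which $V(w)$ separates points. Its Mumford--Tate group has dimension $1+\dim V(w)$, and $\dim V(w)\in\cD(g)$. The upper bounds above are bounds for $\#\cD(g)$, and the functions built in Lemma~\ref{lem:ord} take values in $\{\pm1\}$. Hence Theorem~\ref{thm:count} also counts the dimensions of these Mumford--Tate groups.
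\end{remark}

\end{document}
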